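\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\kunit}{\mathrm{KU}_1}
\newcommand{\sr}{\mathrm{sr}}
\DeclareMathOperator\unit{U}
\DeclareMathOperator\eunit{EU}
\DeclareMathOperator\elem{E}
\DeclareMathOperator\gl{GL}
\DeclareMathOperator\Ker{Ker}

\begin{document}

\title{Stability for odd unitary \(\mathrm K_1\) via block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Voronetsky's stability theorem for \(\mathrm K_1\) of odd form rings, absolute and relative, with the original bounds. The unitary group is represented faithfully by block matrices. Injective stability then comes from one identity between products of subgroups, applied twice. Neither commutator relations nor stability for linear groups are needed.
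\end{abstract}

\section{Introduction}

Petrov's odd unitary groups \cite{Petrov} are a common generalization of Bak's unitary groups and of the split orthogonal groups of odd degree. Voronetsky \cite{Vor} extended this class to the unitary groups of odd form rings, which are given by operations and identities.

Stability for \(\mathrm K_1\) goes back to Bass \cite{Bass} and Vaserstein \cite{Vas} in the linear case and to Stein \cite{SteinStab} for Chevalley groups. Unitary versions under the \(\Lambda\)-stable rank condition were obtained in \cite{BT, BPT} and, for Petrov's groups, in \cite{Petrov, Yu}. Sinchuk \cite{SinUnit} showed that for Bak's groups the ordinary stable rank suffices for injectivity. Voronetsky proved this for all odd form rings, without appealing to the linear case.

His proof has two parts. First, commutator relations between transvections are checked in a free odd form ring, which is constructed explicitly. Then a Dennis--Vaserstein type factorization is obtained from five auxiliary subgroups by a two-stage rewriting of products, involving calculations in the odd form parameter.

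We replace both parts. Every unitary group of an odd form ring turns out to act faithfully on a module with \(2n + 1\) distinguished summands, and its unitriangular elements are elementary. All that is needed about conjugation can then be read from the shapes of block matrices. For the factorization we write down one set that is invariant, for the same reason, under two subgroups generating the elementary group. The proof of injectivity uses the stable rank once, in the form of its definition.

Several ingredients are borrowed. The factorization itself, the choice of the linear subgroup \(L\), and the exchange of the indices \(1\) and \(n\) in lemma \ref{Stabilizer} come from \cite[section 11]{Vor}. The closest model for lemma \ref{Factorization} is Stein's method for Chevalley groups \cite{SteinStab}, as presented in \cite[section 3]{SinOdd} (see also \cite{SinSmol}): a column of the Levi factor is shortened until one root subgroup fixes it. We apply this idea to the whole elementary group of rank \(2\), using the identity behind Tavgen's rank reduction \cite{Tavgen, VSS}. Surjectivity is proved by the classical reduction of a column, as in \cite{Petrov, Vor}, and the relative statements by Stein's doubling \cite{SteinRel}. Our contribution is the matrix model and the way it lets these ideas combine into a short proof for all odd form rings.

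Section \(2\) contains the definitions and the matrix model, section \(3\) deals with transvections, and section \(4\) with the stable rank conditions. Only definitions are quoted from \cite{Vor}. In section \(5\) we prove the main theorem of that paper, where \(\sr(R_1)\) is also denoted by \(\sr(\eta_1; R, \Delta)\).

\begin{theorem*}
Suppose that an odd form ring \((R, \Delta)\) has a free orthogonal hyperbolic family of rank \(n\). Then
\[\kunit(n - 1; R, \Delta) \to \kunit(n; R, \Delta)\]
is surjective if \(\Lambda\sr(\eta_1; R, \Delta) \leq n - 1\), and injective if \(\sr(R_1) \leq n - 2\). For every odd form ideal \((I, \Gamma)\),
\[\kunit(n - 1; R, \Delta; I, \Gamma) \to \kunit(n; R, \Delta; I, \Gamma)\]
is surjective if \(\Lambda\sr(\eta_1; I \rtimes R, \Gamma \rtimes \Delta) \leq n - 1\), and injective if \(\sr((I \rtimes R)_1) \leq n - 2\).
\end{theorem*}

\section{Odd form rings}

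Rings are associative and may lack an identity; \(R^1\) denotes \(R\) with an identity adjoined. An odd form ring \((R, \Delta)\) consists of a ring \(R\) with an involution \(x \mapsto \inv x\), a group \((\Delta, \dotplus)\) on which the multiplicative semigroup of \(R\) acts from the right by endomorphisms, group homomorphisms \(\phi \colon R \to \Delta\) and \(\pi \colon \Delta \to R\), and a map \(\rho \colon \Delta \to R\). The axioms are
\begin{itemize}
\item[(A1)] \(\pi(u \cdot x) = \pi(u) x\), \(\rho(u \cdot x) = \inv x \rho(u) x\), \(\phi(y) \cdot x = \phi(\inv x y x)\);
\item[(A2)] \(\pi(\phi(x)) = 0\), \(\rho(\phi(x)) = x - \inv x\), and \(\phi(x) = \dot 0\) whenever \(x = \inv x\);
\item[(A3)] \(\rho(u \dotplus w) = \rho(u) - \inv{\pi(u)} \pi(w) + \rho(w)\), \(\rho(\dotminus u) = \inv{\rho(u)}\);
\item[(A4)] \(\phi(R)\) is central and \(u \dotplus w = w \dotplus u \dotplus \phi(-\inv{\pi(u)} \pi(w))\);
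\item[(A5)] \(u \cdot (x + y) = u \cdot x \dotplus \phi(\inv y \rho(u) x) \dotplus u \cdot y\).
\end{itemize}
Taking \(w = \dotminus u\) in (A3) gives
\begin{equation}\label{Trace}
\rho(u) + \inv{\rho(u)} + \inv{\pi(u)} \pi(u) = 0.
\end{equation}

An element of the unitary group \(\unit(R, \Delta)\) is a pair \(g = (\beta(g), \gamma(g)) \in R \times \Delta\) such that \(\pi(\gamma(g)) = \beta(g)\), \(\rho(\gamma(g)) = \inv{\beta(g)}\), and \(\alpha(g) = 1 + \beta(g) \in R^1\) has the inverse \(\inv{\alpha(g)}\). The product is defined by
\[\alpha(gh) = \alpha(g) \alpha(h), \qquad \gamma(gh) = \gamma(g) \cdot \beta(h) \dotplus \gamma(h) \dotplus \gamma(g).\]

By (A1), (A4), and (A5), the group \(\Delta / \phi(R)\) is a right \(R\)-module, hence a unital \(R^1\)-module. We write \([u]\) for the class of \(u\) and put
\[M = \Delta / \phi(R) \oplus R^1, \qquad \pi \colon M \to R^1, \quad [u] \oplus x \mapsto \pi(u) + x.\]
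The action in the next lemma is a one-sided variant of the conjugation action on \(\Delta\) from \cite[section 7]{Vor}.

\begin{lemma}\label{Faithful}
An element \(u \in \Delta\) is determined by \([u]\) and \(\rho(u)\). The formula
\[gm = m + [\gamma(g)]\, \pi(m)\]
defines a faithful linear action of \(\unit(R, \Delta)\) on \(M\), and \(\pi(gm) = \alpha(g) \pi(m)\). In particular, \(g\) is determined by \([\gamma(g)]\).
\end{lemma}
\begin{proof}
We have \(\rho(u \dotplus \phi(x)) = \rho(u) + x - \inv x\). If this equals \(\rho(u)\), then \(\phi(x) = \dot 0\) by (A2). The formula for \(\pi(gm)\) is immediate, and it gives
\[g(hm) = m + \bigl([\gamma(h)] + [\gamma(g)] \alpha(h)\bigr) \pi(m) = (gh) m.\]
From the image of \(0 \oplus 1\) we recover successively \([\gamma(g)]\), \(\beta(g)\), \(\rho(\gamma(g)) = \inv{\beta(g)}\), and \(\gamma(g)\).
\end{proof}

From now on we fix a free orthogonal hyperbolic family \(\eta_i = (e_{-i}, e_i, q_{-i}, q_i)\), \(1 \leq i \leq n\). We use only the following part of its definition. For \(0 < |i| \leq n\) the \(e_i\) are pairwise orthogonal idempotents of \(R\), the \(q_i\) lie in \(\Delta\), and
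\[\inv{e_i} = e_{-i}, \qquad \pi(q_i) = e_i, \qquad \rho(q_i) = 0, \qquad q_i \cdot e_i = q_i.\]
For \(1 \leq i, j \leq n\) there are \(e_{ij} \in R\) with \(e_{ii} = e_i\) and \(e_{ij} e_{jk} = e_{ik}\). Put \(e_0 = 1 - \sum_{i \neq 0} e_i\), \(R_{ij} = e_i R e_j\), and \(R_1 = R_{11}\).

Let \(v_i = [q_i] \in M\) for \(i \neq 0\). The maps \(m \mapsto v_i \pi(m)\) are pairwise orthogonal projections, so
\[M = M_{-n} \oplus \ldots \oplus M_n, \qquad M_0 = \pi^{-1}(e_0 R^1), \qquad M_i = v_i R \cong e_i R \text{ for } i \neq 0.\]
We regard unitary elements as block matrices with rows and columns numbered \(-n, \ldots, n\). A row or a column is called trivial if it is the same as in the identity matrix. For \(i \neq 0\), column \(i\) of \(g\) is trivial if and only if \(g v_i = v_i\), and row \(i\) is trivial if and only if \(e_i \alpha(g) = e_i\). Moreover,
\begin{equation}\label{RowColumn}
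\text{if column \(i \neq 0\) of \(g\) is trivial, then so is row \(-i\).}
\end{equation}
Indeed, \(\alpha(g) e_i = e_i\) implies \(e_i = \inv{\alpha(g)} e_i\), and it remains to apply the involution.

Let \(U^+\) and \(U^-\) be the groups of all upper and all lower unitriangular elements of \(\unit(R, \Delta)\). For \(0 \leq k \leq n\) let
\[G_k = \unit(k; R, \Delta) = \{g \in \unit(R, \Delta) \mid g v_i = v_i \text{ for } |i| > k\}.\]
By \eqref{RowColumn} and the first claim of lemma \ref{Faithful}, these conditions are equivalent to the ones used in \cite{Vor}, namely \(\beta(g) e_i = e_i \beta(g) = 0\) and \(\gamma(g) \cdot e_i = \dot 0\) for \(|i| > k\).

\section{Elementary transvections}

We begin with the Eichler transformations. For \(i \neq 0\) consider the subgroups
\[\Theta_i = \{u \in \Delta \cdot e_i \mid e_i \pi(u) = e_{-i} \pi(u) = 0\}, \qquad \Delta^0_i = \{u \in \Delta \cdot e_i \mid \pi(u) \in e_0 R\}.\]

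\begin{lemma}\label{Eichler}
There is a homomorphism \(T_i \colon \Theta_i \to \unit(R, \Delta)\) such that
\[[\gamma(T_i(u))] = [u] + v_{-i} \bigl(\rho(u) - \inv{\pi(u)}\bigr).\]
\end{lemma}
\begin{proof}
Put \(p = \pi(u) \in R e_i\), \(r = \rho(u) \in R_{-i, i}\), and
\[\gamma = u \dotplus q_{-i} \cdot (r - \inv p) \dotminus \phi(r + p), \qquad \beta = \pi(\gamma) = p + r - \inv p.\]
Since \(\inv p e_{-i} = 0\), we get \(\rho(\gamma) = r - (r + p) + \inv{r + p} = \inv \beta\). Hence \((1 + \inv \beta)(1 + \beta) = 1\) by \eqref{Trace}. Also \(\beta^2 = -\inv p p\) and \(\beta^3 = 0\), so \(1 + \beta\) is invertible and \(T_i(u) = (\beta, \gamma)\) is unitary. If primes refer to another element \(u' \in \Theta_i\), then \(e_i \beta' = 0\) and \(\inv p \beta' = \inv p p'\). Therefore
\[[\gamma(T_i(u) T_i(u'))] = [u] + [u'] + v_{-i} (r - \inv p p' + r' - \inv{p + p'}) = [\gamma(T_i(u \dotplus u'))]. \qedhere\]
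\end{proof}

The elementary transvections are the elements \(T_i(u)\) with \(u \in \Delta^0_i\) and the elements \(T_{ji}(x) = T_i(q_j \cdot x)\) with \(j \neq 0, \pm i\) and \(x \in R_{ji}\). They have the same classes \([\gamma]\) as the transvections in \cite{Vor}, so they are the same elements. The map \(T_{ji}\) is a homomorphism, and \([\gamma(T_{ji}(x))] = v_j x - v_{-i} \inv x\) shows that \(T_{ji}(x) = T_{-i, -j}(-\inv x)\). Elementary transvections differ from the identity matrix only in the following positions:
\begin{equation}\label{Positions}
T_{ji}(x) \colon\ (j, i),\ (-i, -j); \qquad\quad T_i(u) \colon\ (0, i),\ (-i, 0),\ (-i, i).
\end{equation}
In particular, each of them lies in \(U^+\) or in \(U^-\). Those whose indices have absolute value at most \(k\) are called the generators of the elementary group \(E_k = \eunit(k; R, \Delta) \leq G_k\). The set of cosets \(G_k / E_k\) is \(\kunit(k; R, \Delta)\).

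For \(u \in \Delta \cdot e_i\) define \(u^0\) by
\begin{equation}\label{Splitting}
u = \sum^{\cdot}_{j \neq 0} q_j \cdot e_j \pi(u) \dotplus u^0,
\end{equation}
with the sum taken in increasing order of \(j\). Then \(\pi(u^0) = e_0 \pi(u)\) and \(u^0 \in \Delta^0_i\).

\begin{lemma}\label{Column}
Let \(g \in G_k\), \(i = \pm k \neq 0\), and \(e_i \alpha(g) e_i = e_i\). Then \(g v_i = h v_i\), where \(h\) is a product of generators of \(E_k\) of the form \(T_{ji}(x)\) and \(T_i(u)\). If \(g \in G_k\) fixes \(v_{-i}\), then the assumption on \(\alpha(g)\) holds automatically, and \(h^{-1} g \in G_{k - 1}\).
\end{lemma}
\begin{proof}
Put \(c = e_{-i} \beta(g) e_i\) and \(w = \gamma(g) \cdot e_i \dotminus q_{-i} \cdot c \dotplus \phi(c) \in \Delta \cdot e_i\). Then
\[\pi(w) = \beta(g) e_i - c, \qquad \rho(w) = \inv c + \inv{e_i \beta(g) e_i}\, c + (c - \inv c) = c.\]
We have \(e_j \pi(w) = 0\) for \(|j| \geq k\). So \(h = T_i(w)\) is defined, it has the required form by \eqref{Splitting}, and
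\[h v_i = v_i + [w] + v_{-i} c = v_i + [\gamma(g)] e_i = g v_i.\]
The last claim follows from \eqref{RowColumn} and the fact that \(h\) fixes \(v_{-i}\).
\end{proof}

\begin{lemma}\label{Unitriangular}
The group \(U^\pm \cap G_k\) is generated by the generators of \(E_k\) that it contains.
\end{lemma}
\begin{proof}
Let \(g \in U^+ \cap G_k\). Its rows and columns with numbers \(|j| > k\) are trivial, so \(g = 1\) if \(k = 0\). If \(k > 0\), then column \(-k\) is trivial as well. Apply lemma \ref{Column} with \(i = k\). All factors of \(h\) lie in \(U^+\), so \(h^{-1} g \in U^+ \cap G_{k - 1}\), and we conclude by induction. The case of \(U^-\) is symmetric.
\end{proof}

Let \(e_+ = e_1 + \ldots + e_n\), so that \(e_+ R e_+\) is the ring of \(n \times n\) matrices over \(R_1\). The group generated by all \(T_{ij}(x)\) with \(i, j > 0\) preserves \(\bigoplus_{i > 0} M_i\) and \(\bigoplus_{i < 0} M_i\), and it acts identically on \(M_0\). The homomorphism \(g \mapsto e_+ \alpha(g) e_+\) sends its generators to the usual elementary matrices, and it is injective by \eqref{RowColumn}. We identify this group with \(\elem(n, R_1)\) and put
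\[L = \langle T_{ij}(x) \mid 2 \leq i, j \leq n \rangle \leq \elem(n, R_1).\]

\begin{lemma}\label{Generation}
If \(n \geq 2\), then \(E_n = \langle L, E_2 \rangle\).
\end{lemma}
\begin{proof}
For \(1 \leq k < n\) the right hand side contains
\[s_k = T_{k, k + 1}(e_{k, k + 1})\, T_{k + 1, k}(-e_{k + 1, k})\, T_{k, k + 1}(e_{k, k + 1}),\]
which interchanges \(M_{\pm k}\) with \(M_{\pm(k + 1)}\) and fixes the other summands. Let \(t\) be an elementary transvection with indices among \(\pm i, \pm j\), where \(0 < i < j\). Some product \(s\) of the \(s_k\) takes \(M_{\pm i}\) to \(M_{\pm 1}\) and \(M_{\pm j}\) to \(M_{\pm 2}\). This preserves the order of \(-j, -i, 0, i, j\), so \(s t s^{-1}\) is a unitriangular element of \(G_2\). It lies in \(E_2\) by lemma \ref{Unitriangular}.
\end{proof}

An odd form ideal \((I, \Gamma)\) consists of an ideal \(I = \inv I\) of \(R\) and a normal subgroup \(\Gamma\) of \(\Delta\) such that \(\Gamma\) contains \(\Gamma \cdot R\), \(\Delta \cdot I\), \(\phi(I)\), and \(I\) contains \(\pi(\Gamma)\), \(\rho(\Gamma)\). Let \(\unit(k; I, \Gamma) = \{g \in G_k \mid \gamma(g) \in \Gamma\}\). The generators \(T_{ij}(x)\), \(T_i(u)\) of \(E_k\) with \(x \in I\), \(u \in \Gamma\) are called relative. Their normal closure in \(E_k\) is \(\eunit(k; R, \Delta; I, \Gamma)\), and
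\[\kunit(k; R, \Delta; I, \Gamma) = \unit(k; I, \Gamma) / \eunit(k; R, \Delta; I, \Gamma).\]
The double \((I \rtimes R, \Gamma \rtimes \Delta)\) is the odd form subring of \((R \times R, \Delta \times \Delta)\) formed by the pairs congruent modulo \(I\) and \(\Gamma\), with the diagonal hyperbolic family. Denote its unitary and elementary groups by \(\widetilde G_k \leq G_k \times G_k\) and \(\widetilde E_k \leq E_k \times E_k\). Each of them contains the corresponding diagonal.

\begin{lemma}\label{Double}
We have \(\unit(k; I, \Gamma) = \{g \mid (g, 1) \in \widetilde G_k\}\) and \(\eunit(k; R, \Delta; I, \Gamma) = \{g \mid (g, 1) \in \widetilde E_k\}\).
\end{lemma}
\begin{proof}
The first equality restates the definitions. Since \(T_i\) and \(T_{ij}\) are homomorphisms, \(\widetilde E_k\) is generated by the diagonal copy of \(E_k\) and the pairs \((t, 1)\), where \(t\) is a relative generator. Hence it consists of the pairs \((gh, h)\) with \(g \in \eunit(k; R, \Delta; I, \Gamma)\) and \(h \in E_k\).
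\end{proof}

\section{Stable rank}

A family of elements of \(R e_1\) is unimodular if the left ideal it generates contains \(e_1\). The inequality \(\sr(R_1) \leq k - 1\) says that for every unimodular family \(x_1, \ldots, x_k \in R_1\) some family \((x_i + a_i x_k)_{i < k}\) with \(a_i \in R_1\) is unimodular.

The inequality \(\Lambda\sr(\eta_1; R, \Delta) \leq n - 1\) says that \(\sr(R_1) \leq n - 1\) and the following holds. For every unimodular family \(x_i \in R_1\), \(x_{-i} \in R_{-1, 1}\), \(1 \leq i \leq n\), there are \(a_{ij} \in R_{1, -1}\), \(1 \leq i, j \leq n\), such that
\begin{equation}\label{Lambda}
a_{ij} = -\inv{a_{ji}}, \qquad a_{ii} \in \rho(\Ker \pi|_\Delta), \qquad \Bigl(x_i + \sum_j a_{ij} x_{-j}\Bigr)_{1 \leq i \leq n} \text{ is unimodular.}
\end{equation}

If \(\sr(R_1) \leq 0\), then \(e_i = 0\) and \(v_i = 0\) for all \(i \neq 0\). In this case all \(G_k\) coincide and all \(E_k\) are trivial. We may therefore assume that \(n \geq 2\) when proving surjectivity and that \(n \geq 3\) when proving injectivity. The next lemma is needed only for surjectivity.

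\begin{lemma}\label{Corner}
If \(\Lambda\sr(\eta_1; R, \Delta) \leq n - 1\), then every coset \(E_n g\) in \(G_n\) contains an element \(g'\) with \(e_n \alpha(g') e_n = e_n\).
\end{lemma}
\begin{proof}
Put \(z = \alpha(g) e_{n1}\), \(x_i = e_{1i} z\), and \(x_{-i} = \inv{e_{i1}} z\) for \(1 \leq i \leq n\). Then \(R x_j = R e_j z\) for all \(j \neq 0\). We multiply \(g\) on the left by elementary transvections in order to obtain \(x_n = e_1\).

First we make \((x_j)_{j \neq 0}\) unimodular. The element \(y = e_{1n} \inv{\alpha(g)}\) satisfies \(yz = e_1\), so \(x_1, \ldots, x_{n - 1}\) and \(b = y (1 - e_1 - \ldots - e_{n - 1}) z\) form a unimodular family. Choose \(a_i \in R_1\) such that \((x_i + a_i b)_{0 < i < n}\) is unimodular. Let \(J\) be the left ideal generated by \(x_n, x_{-1}, \ldots, x_{-n}\), so that \(b \equiv y e_0 z\) modulo \(J\). For \(0 < i < n\) put
\[u_i = (\gamma(g) \cdot e_{-n})^0 \cdot \bigl(-\inv{e_{i1} a_i e_{1n}}\bigr) \in \Delta^0_{-i}.\]
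Then \(-\inv{\pi(u_i)} = e_{i1} a_i y e_0\), and hence
\[\beta(T_{-i}(u_i)) \in e_{i1} a_i y e_0 + R_{0, -i} + R_{i, -i}.\]
Thus these transvections preserve \(x_n, x_{-1}, \ldots, x_{-n}\) and the class of \(e_0 z\) modulo \(J\). Their product replaces \(x_i\) by an element of \(x_i + a_i b + J\) for \(0 < i < n\), and the new family \((x_j)_{j \neq 0}\) is unimodular.

Next take \(a_{ij}\) as in \eqref{Lambda}, with \(a_{ii} = \rho(w_i)\) and \(\pi(w_i) = 0\). The product of all \(T_{i, -j}(e_{i1} a_{ij} \inv{e_{j1}})\) for \(i < j\) and all \(T_{-i}(w_i \cdot \inv{e_{i1}})\) has \(\alpha = 1 + \sum_{i, j} e_{i1} a_{ij} \inv{e_{j1}}\). Multiplication by it makes \(x_1, \ldots, x_n\) unimodular.

Finally, we use \(\elem(n, R_1)\). Adding multiples of \(x_n\), we make \(x_1, \ldots, x_{n - 1}\) unimodular. Adding a combination of these to \(x_n\), we get \(x_n = e_1\).
\end{proof}

\section{Stability for \(\mathrm K_1\)}

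\begin{theorem}\label{Surjective}
If \(\Lambda\sr(\eta_1; R, \Delta) \leq n - 1\), then \(\kunit(n - 1; R, \Delta) \to \kunit(n; R, \Delta)\) is surjective. If the double satisfies this condition, then the map \(\kunit(n - 1; R, \Delta; I, \Gamma) \to \kunit(n; R, \Delta; I, \Gamma)\) is surjective.
\end{theorem}
\begin{proof}
By lemma \ref{Corner} and lemma \ref{Column} for \(i = n\), every coset \(E_n g\) has an element fixing \(v_n\). By lemma \ref{Column} for \(i = -n\), this coset meets \(G_{n - 1}\). Passing to inverses, we get \(G_n = G_{n - 1} E_n\).

For \(g \in \unit(n; I, \Gamma)\) apply this to the double: \((g, 1) = (a, b) (c, b^{-1})\) with \((a, b) \in \widetilde G_{n - 1}\) and \((c, b^{-1}) \in \widetilde E_n\). Then \(b \in G_{n - 1} \cap E_n\), so \((b, b)\) lies in both of these groups. By lemma \ref{Double}, the factors of \(g = (a b^{-1}) (bc)\) belong to \(\unit(n - 1; I, \Gamma)\) and \(\eunit(n; R, \Delta; I, \Gamma)\) respectively.
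\end{proof}

Now let \(n \geq 3\), and let \(S \leq G_n\) be the stabilizer of \(v_n\). Note that \(U^- \leq S\). In every element of \(S\) column \(n\) and row \(-n\) are trivial. So replacing the rows and columns \(\pm n\) by trivial ones is a homomorphism \(\kappa\) on \(S\). It is the identity on \(G_{n - 1}\), and it kills all \(T_{j, -n}(x)\) and \(T_{-n}(u)\). Hence \(\kappa(S) = G_{n - 1}\) by lemma \ref{Column}. Put
\[P = \kappa^{-1}(E_{n - 1}), \qquad \text{so that} \quad P \cap G_{n - 1} = E_{n - 1}.\]

\begin{lemma}\label{Stabilizer}
Every element of \(U^+\), \(U^-\), or \(L\) that fixes \(v_n\) lies in \(P\).
\end{lemma}
\begin{proof}
If \(g \in S\) is unitriangular, then so is \(\kappa(g)\), and lemma \ref{Unitriangular} applies. Let \(l \in L \cap S\), viewed as an \(n \times n\) matrix over \(R_1\). Its first row, first column, and last column are trivial. Multiplying on the right by elements \(T_{nj}(x) \in L \cap P\) with \(2 \leq j < n\), we make the last row trivial too. Now \(l\) commutes with the matrix \(\sigma \in \gl(n, R_1)\) of the transposition \((1\ n)\). Hence \(l \in \sigma L \sigma^{-1} = \elem(n - 1, R_1) \leq E_{n - 1}\).
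\end{proof}

Let \(F\) be one of the two groups \(L\) and \(E_2\). It is block diagonal for a coarser decomposition of \(M\). For \(F = L\) we merge the summands \(-n, \ldots, -2\) into one block and the summands \(2, \ldots, n\) into another. For \(F = E_2\) we merge the summands \(-2, \ldots, 2\). Let \(N_F^\pm \leq U^\pm\) consist of the elements that are unitriangular for the coarser decomposition, and let \(F^\pm = F \cap U^\pm\). For example, if \(n = 3\), then \(N_L^+\) and \(N_{E_2}^+\) have the shapes
\[
\left(\begin{smallmatrix}
1 & 0 & * & * & * & * & * \\
0 & 1 & * & * & * & * & * \\
0 & 0 & 1 & * & * & * & * \\
0 & 0 & 0 & 1 & * & * & * \\
0 & 0 & 0 & 0 & 1 & * & * \\
0 & 0 & 0 & 0 & 0 & 1 & 0 \\
0 & 0 & 0 & 0 & 0 & 0 & 1
\end{smallmatrix}\right)
\qquad \text{and} \qquad
\left(\begin{smallmatrix}
1 & * & * & * & * & * & * \\
0 & 1 & 0 & 0 & 0 & 0 & * \\
0 & 0 & 1 & 0 & 0 & 0 & * \\
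0 & 0 & 0 & 1 & 0 & 0 & * \\
0 & 0 & 0 & 0 & 1 & 0 & * \\
0 & 0 & 0 & 0 & 0 & 1 & * \\
0 & 0 & 0 & 0 & 0 & 0 & 1
\end{smallmatrix}\right).
\]
Being block diagonal, \(F\) normalizes \(N_F^+\) and \(N_F^-\). By \eqref{Positions}, every elementary transvection in \(U^\pm\) lies in \(F^\pm\) or in \(N_F^\pm\). So \(U^\pm = N_F^\pm F^\pm\) by lemma \ref{Unitriangular}, and
\begin{equation}\label{Levi}
U^- U^+ = N_F^- N_F^+\, F^- F^+.
\end{equation}

\begin{lemma}\label{Factorization}
If \(\sr(R_1) \leq n - 2\), then \(E_n \subseteq N_L^- N_L^+ L P\).
\end{lemma}
\begin{proof}
Let \(Y = \{y \in L \mid y v_n \in M_3 \oplus \ldots \oplus M_n\}\). We claim that
\begin{equation}\label{Absorption}
F^- F^+ Y P = F Y P \qquad \text{for } F = L \text{ and for } F = E_2.
\end{equation}

The last column of a matrix \(l \in L\) is a unimodular family \((0, x_2, \ldots, x_n)\). By the stable rank condition, adding multiples of \(x_2\) makes \(x_3, \ldots, x_n\) unimodular. Adding a combination of these to \(x_2\), we then obtain \(x_2 = 0\). The two operations are left multiplications by elements of \(L^-\) and of \(L^+\) respectively. Thus \(L = L^- L^+ Y\), which proves \eqref{Absorption} for \(L\).

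Let \(y \in Y\) and let \(t\) be a generator of \(E_2\). Then \(t\) fixes \(y v_n\), and \(t\) lies in \(N_L^+\) or \(N_L^-\) by \eqref{Positions}. So \(y^{-1} t y\) is unitriangular and fixes \(v_n\). By lemma \ref{Stabilizer} it lies in \(P\). Thus \(E_2 y P = y P\), which proves \eqref{Absorption} for \(E_2\).

By \eqref{Levi} and \eqref{Absorption}, for both choices of \(F\) we have
\[U^- U^+ Y P = N_F^- N_F^+ F Y P.\]
The right hand side is invariant under left multiplication by \(F\). The left hand side does not depend on \(F\) and contains \(1\). Hence this set contains \(\langle L, E_2 \rangle\), which is \(E_n\) by lemma \ref{Generation}. It remains to take \(F = L\).
\end{proof}

\begin{theorem}\label{Injective}
If \(\sr(R_1) \leq n - 2\), then \(\kunit(n - 1; R, \Delta) \to \kunit(n; R, \Delta)\) is injective. If \(\sr((I \rtimes R)_1) \leq n - 2\), then the map \(\kunit(n - 1; R, \Delta; I, \Gamma) \to \kunit(n; R, \Delta; I, \Gamma)\) is injective.
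\end{theorem}
\begin{proof}
The first claim means that \(E_n \cap G_{n - 1} = E_{n - 1}\). Let \(g\) lie in the intersection. By lemma \ref{Factorization}, \(g = ablp\) with \(a \in N_L^-\), \(b \in N_L^+\), \(l \in L\), and \(p \in P\). Since \(g\), \(a\), and \(p\) fix \(v_n\), so does \(bl\). The vector \(l v_n\) lies in \(M_2 \oplus \ldots \oplus M_n\), and the rows \(2, \ldots, n\) of \(b\) are trivial. Hence \(l v_n = v_n\), and then \(b v_n = v_n\). By lemma \ref{Stabilizer} all four factors belong to \(P\), so \(g \in P \cap G_{n - 1} = E_{n - 1}\).

Under the second assumption this gives \(\widetilde E_n \cap \widetilde G_{n - 1} = \widetilde E_{n - 1}\). Restricting to the pairs \((g, 1)\) and using lemma \ref{Double}, we obtain
\[\eunit(n; R, \Delta; I, \Gamma) \cap \unit(n - 1; I, \Gamma) = \eunit(n - 1; R, \Delta; I, \Gamma). \qedhere\]
\end{proof}

\end{document}
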